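# Concurrent Fermionic Simulation Gate at the Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A concurrent fSim gate performs an excitation swap and a conditional phase in one pulse. We determine how short this pulse can be for two transmons with matched anharmonicities, arbitrary flux control, and exchange coupling at most $g$. When the anharmonicity is large compared with $g$, we prove a lower bound on the duration of every fSim gate. We construct exactly leakage-free pulses that attain the bound in two regions of gate parameters and come within 2.2% of it everywhere else. For SWAP the minimum is $2.828/g$, compared with $3.79/g$ for consecutive iSWAP and CZ pulses and at least $5.36/g$ for bichromatic parametric driving.

## I. Introduction

Decoherence during two-qubit gates is a leading source of error in superconducting processors. A flexible native gate is therefore most useful when it is also fast. For fermionic simulation and qubit routing, the natural family is

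$$
\mathrm{fSim}(\theta,\varphi)=\begin{pmatrix}1&0&0&0\\0&\cos\theta&-i\sin\theta&0\\0&-i\sin\theta&\cos\theta&0\\0&0&0&e^{i\varphi}\end{pmatrix},\tag{1}
$$

with $0\le\theta\le\pi/2$ and $0\le\varphi<2\pi$. These gates conserve excitation number and can be generated with flux pulses alone.

Foxen *et al.* realized the full family by following a CPHASE pulse with an iSWAP-like pulse [1]. Križan *et al.* built SWAP from the same two operations and suggested driving them together [2]. Jiang and Ansari developed the concurrent fSim (cfSim) gate, in which bichromatic parametric driving (BPD) activates both transitions at once [3]. They obtained approximate control formulas and simulated fidelities above 99.5% at 100 ns. They also suggested adding a parametric tone to resonant qubits.

More recently, Chen *et al.* modulated the detuning at the anharmonicity to obtain a CZ gate through both $|20\rangle$ and $|02\rangle$, with the swap suppressed [4]. Analytic pulse shaping has greatly reduced leakage in exchange gates [5–7]. In Ref. [7] an additional idle interval sets $\varphi$.

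These works do not determine how much time concurrency can save. The difficulty is that one bounded coupling must serve both transitions. Indeed, we show below that at equal coupling BPD is slower than the consecutive scheme.

Here we optimize over all flux waveforms. We obtain a speed limit for every $(\theta,\varphi)$ and pulses that reach it, or nearly reach it, with no error in the two-qutrit model. Two ingredients come from elsewhere. One is the isoholonomic inequality [8,9]. The other is the design of optical phase gratings [10,11]: our SWAP waveform is the "optimum triplicator" of Gori *et al.* [11], transferred from space to time. The grating problem prescribes the intensity of each sideband. A gate may divide its coupling between sidebands in any time-dependent way, so its optimality needs a separate proof.

Section II introduces the model, and Sec. III derives the lower bound. Section IV constructs the pulses and states the main result. Section V treats SWAP and gives an exact example at realistic parameters. We discuss limitations in Sec. VI and summarize in Sec. VII. All decimal values we derive are evaluations of explicit formulas; no simulations are used.

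## II. The Model

### A. Setup: arbitrary flux control

We use the coupled-qutrit model of Refs. [1,3],

$$
H=\sum_{j=1,2}\Big[\omega_j(t)\hat n_j+\frac{\delta_j}{2}\hat n_j(\hat n_j-1)\Big]+g(t)\big(\hat a_1^\dagger\hat a_2+\mathrm{H.c.}\big).\tag{2}
$$

The frequencies $\omega_j(t)$ are unrestricted. The coupling obeys $|g(t)|\le g$ and is off outside the gate. In the frame of the instantaneous qubit frequencies, the controls enter only through

$$
g(t)\,e^{i\int_0^t(\omega_1-\omega_2)dt'}=g\,(u_x+iu_y).
$$

A *pulse* is any piecewise continuous vector $\mathbf u(t)$ with $|\mathbf u|\le1$. Frequency modulation at full coupling has $|\mathbf u|=1$.

Write $\delta_{1,2}=\delta\pm d$, and for $\mathbf z\in\mathbb C^2$ define

$$
|\mathbf z\rangle=z_x\frac{|20\rangle+|02\rangle}{\sqrt2}+iz_y\frac{|20\rangle-|02\rangle}{\sqrt2}.
$$

After $\delta$ is rotated away, the one- and two-excitation blocks are exactly

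$$
H_1=g\,\mathbf u\cdot\boldsymbol\sigma,\qquad H_2=2g\big(e^{i\delta t}|\mathbf u\rangle\langle11|+\mathrm{H.c.}\big)+D.\tag{3}
$$

Here $\boldsymbol\sigma=(\sigma_x,\sigma_y)$ acts on $\{|01\rangle,|10\rangle\}$, and $D=d(|20\rangle\langle20|-|02\rangle\langle02|)$.

Let $V\in SU(2)$ and $W$ be the propagators of the two blocks. The pulse implements $\mathrm{fSim}(\theta,\varphi)$, up to single-qubit $Z$ rotations, precisely when

$$
|\langle10|V|01\rangle|=\sin\theta,\qquad W|11\rangle=e^{i\varphi}|11\rangle.\tag{4}
$$

We denote the infimum of the durations of such pulses by $T_{\min}$. Our small parameter is

$$
\kappa=gt_\delta+|d|/g,\qquad t_\delta=2\pi/|\delta|.
$$

Constants in $O(\cdot)$ may depend on the target gate, but not on $g$, $\delta$ or $d$.

### B. Sharing the coupling between the transitions

Let $\langle\cdot\rangle$ denote the average over an angle. For a $2\pi$-periodic *profile* $\mathbf w(s)$ with $|\mathbf w|\le1$, define

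$$
\mathbf A=\langle\mathbf w\rangle,\quad \mathbf C=\langle\mathbf we^{is}\rangle,\qquad a=|\mathbf A|,\quad c=|\mathbf C|.\tag{5}
$$

By Eq. (3), the pulse $\mathbf w(\delta t)$ has average swap coupling $ga$, and it couples $|11\rangle$ out of the computational space with strength $2gc$. The competition between the two is described by

$$
h(r)=\max_{\mathbf w}\,(a+rc),\qquad r\ge0.\tag{6}
$$

Parseval's identity gives $a^2+2c^2\le1$. Together with the profiles $(1,0)$ and $(\cos s,\sin s)$, this yields

$$
\max(1,r/\sqrt2)\le h(r)\le\sqrt{1+r^2/2}.\tag{7}
$$

Appendix B proves that for $r\le r_*=\sqrt{78/11}$ the global maximum in Eq. (6) is attained by

$$
\mathbf w_r(s)=\frac{(1,\;r\sin s)}{\sqrt{1+r^2\sin^2s}}.\tag{8}
$$

Its couplings are

$$
a=\frac2\pi k'K,\qquad c=\frac2\pi\,\frac{E-k'^2K}{k},\tag{9}
$$

where $K$ and $E$ are the complete elliptic integrals of modulus $k=r/\sqrt{1+r^2}$, and $k'^2=1-k^2$. At $r_*$ we have

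$$
a_*=0.554797,\quad c_*=0.555691,\quad h(r_*)=2.034532.\tag{10}
$$

Since $c_*>a_*$, these maximizing profiles realize every ratio $a/c\ge1$. Appendix B also constructs smooth maximizing profiles of unit length for every ratio $0<a/c\le1/4$.

## III. Minimizing Gate Time

Define

$$
\ell=\sqrt{\varphi(2\pi-\varphi)},\qquad \tau(\theta,\varphi)=\sup_{r\ge0}\frac{\theta+r\ell/2}{h(r)}.\tag{11}
$$

Consider any pulse whose swap angle and final state $W|11\rangle$ are within $\epsilon$ of their targets. We claim that its duration obeys

$$
gT\ge\tau(\theta,\varphi)-O(\kappa+\epsilon).\tag{12}
$$

No periodicity or bandwidth limit is assumed.

We may suppose $gT\le\tau$. Extend the pulse by $\mathbf u=0$ to $n=\lceil T/t_\delta\rceil$ windows of length $t_\delta$. Window $j$ defines a profile, with coefficients $\mathbf A_j$ and $\mathbf C_j$. On that window, replace Eq. (3) by

$$
\bar H_1=g\mathbf A_j\cdot\boldsymbol\sigma,\qquad\bar H_2=2g\big(|\mathbf C_j\rangle\langle11|+\mathrm{H.c.}\big).
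$$

Apart from $D$, the discarded terms integrate to zero over each window. By Eq. (A1), the propagators change by $O(\kappa)$.

The swap angle grows at a rate of at most $\|\bar H_1\|$, so

$$
gt_\delta\sum_ja_j\ge\theta-O(\kappa+\epsilon).\tag{13}
$$

For the conditional phase, follow the vector $|\chi(t)\rangle=\bar W(t)^\dagger|11\rangle$. Its speed is $2gc_j$. It satisfies $\langle\chi|\dot\chi\rangle=0$ because $\langle11|\bar H_2|11\rangle=0$. It ends within $O(\kappa+\epsilon)$ of $e^{-i\varphi}|11\rangle$, and a geodesic of that length takes it to the ray of $|11\rangle$. The isoholonomic inequality, Eq. (A2), then gives

$$
2gt_\delta\sum_jc_j\ge\ell-O(\kappa+\epsilon).\tag{14}
$$

Here we used that $\ell$ is locally Lipschitz for $\varphi\ne0$. For $\varphi=0$ the inequality is trivial.

Add $r/2$ times Eq. (14) to Eq. (13), and use $a_j+rc_j\le h(r)$:

$$
g(T+t_\delta)\,h(r)\ge\theta+r\ell/2-(1+r)\,O(\kappa+\epsilon).
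$$

By Eq. (7), $(1+r)/h(r)$ is bounded. Dividing by $h(r)$ and taking the supremum proves Eq. (12).

## IV. Optimal concurrency in the cfSim gate

For a target other than the identity, choose a smooth unit-length profile with $a/c=2\theta/\ell$. Apply $\mathbf u(t)=\mathbf w(\nu t)$ for a time $T_0$, where

$$
gaT_0=\theta,\qquad 2gcT_0=\ell,\qquad \nu=\delta-\frac{2(\pi-\varphi)}{T_0}.\tag{15}
$$

On average, $|11\rangle$ couples to one state with strength $2gc$ and detuning $\Delta=\delta-\nu$. Equation (15) gives $T_0\sqrt{4g^2c^2+\Delta^2/4}=\pi$. As in Refs. [1,3], the state completes one Rabi cycle and acquires the factor $-e^{-i\Delta T_0/2}=e^{i\varphi}$. The neglected terms have time integrals $O(\kappa)$, so by Eq. (A1) the gate is correct to $O(\kappa)$.

This residual error can be removed completely. Appendix D shows that, for sufficiently small $\kappa$, a slight retuning and a closing segment of duration $O(\kappa/g)$ make Eq. (4) hold exactly.

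For every $r$, Eq. (15) implies

$$
gT_0=\frac{\theta+r\ell/2}{a+rc}.\tag{16}
$$

If the profile maximizes $a+rc$ for some $r$, then $gT_0\le\tau$ and the speed limit is attained. By Sec. II B this is possible when $2\theta/\ell\ge1$ or $0<2\theta/\ell\le1/4$. For $\theta=0$, the profile $(\cos s,\sin s)$ gives $gT_0=\ell/\sqrt2$, which equals $\tau$ by Eq. (7). For the remaining ratios, Appendix C gives explicit profiles with $gT_0<1.022\,\tau$.

We thus arrive at the main result. **For every fSim gate, as $\kappa\to0$,**

$$
\boxed{\begin{aligned}
&gT_{\min}=\tau+O(\kappa)&&\text{if }\ell\le2\theta\text{ or }\ell\ge8\theta,\\
&\tau-O(\kappa)\le gT_{\min}\le1.022\,\tau+O(\kappa)&&\text{otherwise.}
\end{aligned}}\tag{17}
$$

The region $\ell\le2\theta$ contains every full swap, $\theta=\pi/2$. The region $\ell\ge8\theta$ contains every CPHASE gate. It also contains all sufficiently short Trotter steps with a fixed nonzero ratio of interaction to hopping, because $\ell$ scales as the square root of the step.

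For $\ell\le2\theta$ the solution has a closed form:

$$
\tau=\frac{\pi\theta}{2k'K},\qquad\text{where}\quad\frac{E-k'^2K}{kk'K}=\frac{\ell}{2\theta}.\tag{18}
$$

The coupling is held at $g$, and the qubits are modulated about resonance according to

$$
\omega_1-\omega_2=\frac{r\nu\cos\nu t}{1+r^2\sin^2\nu t},\qquad r=k/k'.\tag{19}
$$

We now compare with earlier schemes at the same $g$, to leading order in $\kappa$. Consecutive pulses at full coupling need $gT=\theta+\ell/\sqrt2$. For BPD, the effective couplings of Ref. [3] require

$$
gT\,|J_1(x_1)J_0(x_2)|=\theta,\qquad\sqrt2\,gT\,|J_0(x_1)J_1(x_2)|=\ell,
$$

where $x_{1,2}$ are the modulation indices. Since $J_0^2+2J_1^2\le1$, the Cauchy–Schwarz inequality gives $gT\ge\sqrt2\,\theta+\ell$. BPD therefore takes at least $\sqrt2$ times as long as consecutive pulses. By Eq. (7) and Appendix C, our $T_0$ never exceeds the consecutive time.

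| Gate | BPD [3] | Consecutive [1] | Minimum, Eq. (18) |
|---|---|---|---|
| $\mathrm{fSim}(\pi/2,\pi/6)$ | $\ge3.95$ | 2.80 | **2.02** |
| $\mathrm{fSim}(\pi/2,\pi/2)$ | $\ge4.94$ | 3.49 | **2.56** |
| $\mathrm{fSim}(\pi/2,\pi)$ | $\ge5.36$ | 3.79 | **2.83** |

*Table I. Leading-order values of $gT$.*

## V. SWAP in the cfSim

The gate $\mathrm{fSim}(\pi/2,\pi)$ is SWAP up to $Z$ rotations. It requires $a=c$, which occurs at $r=2.657$. The carrier and the two first sidebands then have equal strength, as in the triplicator [11], and

$$
gT_{\min}=2.828+O(\kappa).\tag{20}
$$

At fixed peak coupling, concurrency saves 25% of the consecutive time, and no flux waveform saves more at leading order.

A single sinusoid comes close to this limit. The choice $u_x+iu_y=e^{ix\sin\nu t}$ has $a=J_0(x)$ and $c=J_1(x)$. At $x=1.435$ it gives $gT_0=2.867$, and it lowers the peak detuning from $2.66|\delta|$ to $1.44|\delta|$.

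The device of Ref. [3] has $|\delta|/2\pi=200$ MHz and a second-order exchange coupling of about $2\pi\times13.3$ MHz. The leading term of Eq. (20) is then 34 ns, but $\kappa\approx0.4$ is not very small. We therefore also give a somewhat slower pulse that can be solved exactly at finite anharmonicity. It extends the synchronization of swap and leakage used in Ref. [12].

Let $d=0$ and keep the qubits resonant. Apply $N$ identical periods, each with coupling $+g$ for a time $t_+$ and $-g$ for a time $t_-$. Then $T=N(t_++t_-)$ and $\theta=Ng(t_+-t_-)$ exactly.

The state $|11\rangle$ couples only to $(|20\rangle+|02\rangle)/\sqrt2$, with Hamiltonian $\delta(1-\sigma_z)/2\pm2g\sigma_x$. Put $\Omega=\sqrt{\delta^2/4+4g^2}$ and $v=2g/\Omega$, and impose

$$
(1-v^2)\cos\frac{\Omega T}{N}+v^2\cos\frac{2\theta}{Nv}=-\cos\frac\pi N.\tag{21}
$$

The left side is half the trace of the $SU(2)$ part of the one-period propagator. Its eigenvalues are therefore $-e^{\pm i\pi/N}$, and its $N$th power is $(-1)^{N+1}$ times the identity. Leakage vanishes exactly, and $\varphi=(N+1)\pi-\delta T/2$ modulo $2\pi$.

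Take $N=8$, $T=8t_\delta=40$ ns and $\theta=\pi/2$, so that $\varphi=\pi$. The right side of Eq. (21) is $-0.9239$. The left side is $-0.9255$ at $g/2\pi=13.3$ MHz and $-0.9218$ at $13.5$ MHz. A root lies between these values, with $t_\pm>0$. This is an exact 40 ns SWAP with $gT<3.40$, provided the sign of the coupling can be switched.

## VI. Discussion and outlook

Equation (17) is asymptotic. We have not computed the constants in $O(\kappa)$, and the closing segment is obtained from an existence argument. We also have not closed the 2.2% gap for $2\theta<\ell<8\theta$. Exactness refers to Eq. (2), which omits decoherence, coupler excitations and counter-rotating terms.

The bound concerns flux control in the regime $g\ll|\delta|$. It does not cover the strong couplings of Ref. [7]. With additional microwave drives, the AshN scheme implements SWAP between two-level qubits at $gT=3\pi/4$ [13]. Equation (20) shows that flux control cannot match this in our regime.

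The optimal profiles use both $|20\rangle$ and $|02\rangle$, which is why the anharmonicities must be matched. Much of the gain survives for any $\delta_1,\delta_2$ of equal sign. For $\theta,\ell>0$, take

$$
u_x+iu_y=\frac{q+e^{i\nu t}}{1+qe^{i\nu t}}=q+(1-q^2)e^{i\nu t}+\cdots,
$$

with $0<q<1$ and $\nu=\delta_2-2(\pi-\varphi)/T_0$. This waveform has no negative harmonics, so $|20\rangle$ is never resonant. The conditions $gqT_0=\theta$ and $\sqrt2g(1-q^2)T_0=\ell$ give

$$
gT_0=\ell/\sqrt8+\sqrt{\theta^2+\ell^2/8}.
$$

By Eq. (A1), the error in the propagator is $O(g/\min_j|\delta_j|)$. For SWAP this gives $gT_0=3.03$.

Natural next steps are to compute the $O(\kappa)$ term and to include a bandwidth constraint in Eq. (6).

## VII. Summary

We reduced the minimum duration of a flux-controlled fSim gate to the question of how one bounded waveform can be shared between a carrier and two sidebands. At large, matched anharmonicity, the resulting limit is attained by leakage-free pulses for all full swaps, all CPHASE gates and short Trotter steps. For every other gate it is approached within 2.2%. At equal coupling and to leading order, these pulses are faster than bichromatic driving by a factor of at least $\sqrt2$ for every gate, and at least 1.89 for SWAP.

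## References

[1] B. Foxen *et al.*, Phys. Rev. Lett. **125**, 120504 (2020).

[2] C. Križan *et al.*, arXiv:2412.15022.

[3] Z. Jiang and M. H. Ansari, *Concurrent Fermionic Simulation Gate*, arXiv:2411.19398.

[4] Y. Chen, J.-C. Zhang, T.-M. Li, Y. Liu, K. Xu, and H. Fan, arXiv:2610.27834.

[5] D. Georgiadis *et al.*, arXiv:2606.13052.

[6] L. Heunisch, M. J. Hartmann, and A. A. Clerk, arXiv:2609.20766.

[7] Y. Li, X. Tan, and Y. Yu, arXiv:2609.37296.

[8] R. Montgomery, Commun. Math. Phys. **128**, 565 (1990).

[9] N. Hörnedal and O. Sönnerborn, arXiv:2305.12156.

[10] F. Wyrowski, Opt. Lett. **16**, 1915 (1991).

[11] F. Gori *et al.*, Opt. Commun. **157**, 13 (1998).

[12] R. Barends *et al.*, Phys. Rev. Lett. **123**, 210501 (2019).

[13] J. Chen, D. Ding, W. Gong, C. Huang, and Q. Ye, arXiv:2312.05652.

[14] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

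## Appendix A: Two known inequalities

*Averaging* [14]. Let $H$ and $\bar H$ generate $U$ and $\bar U$, and set $S(t)=\int_0^t(H-\bar H)dt'$. Integrating $\partial_t(U^\dagger\bar U)=iU^\dagger\dot S\bar U$ by parts gives

$$
\|U(T)-\bar U(T)\|\le\max_t\|S(t)\|\Big[1+\int_0^T(\|H\|+\|\bar H\|)\,dt\Big].\tag{A1}
$$

*Isoholonomic inequality* [8,9]. Suppose a curve of unit vectors satisfies $\langle\chi|\dot\chi\rangle=0$ and returns to its starting point multiplied by $e^{i\phi}$, with $0\le\phi<2\pi$. Then its length obeys

$$
L^2\ge\phi(2\pi-\phi).\tag{A2}
$$

To see this, parametrize the curve at constant speed on $[0,1]$. Expand it in the functions $e^{i\lambda_nt}$, with $\lambda_n=\phi+2\pi n$. The weights satisfy $\sum p_n=1$, $\sum p_n\lambda_n=0$ and $\sum p_n\lambda_n^2=L^2$. Averaging $(\lambda_n-\phi)(\lambda_n-\phi+2\pi)\ge0$ with these weights gives Eq. (A2).

## Appendix B: The maximizing profiles

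### 1. Reduction to one parameter

Writing the norms $a$ and $c$ as maxima of linear functionals gives $a+rc=\max\langle\mathbf w\cdot\mathbf p\rangle$, where

$$
\mathbf p(s)=\mathbf e+M(\cos s,\sin s)^T.
$$

The maximum runs over unit vectors $\mathbf e$ and real $2\times2$ matrices with $\operatorname{tr}MM^T=r^2$. Hence $h(r)=\max\langle|\mathbf p|\rangle$, and it is attained by $\mathbf w=\mathbf p/|\mathbf p|$ for a maximizing $\mathbf p$. We may take $\mathbf e=(1,0)$.

Let $\mathbf n=(\cos\eta,\sin\eta)$ and $y(\eta)=\mathbf n^TMM^T\mathbf n$. Since $|\mathbf p|=\frac\pi2\langle|\mathbf p\cdot\mathbf n|\rangle_\eta$,

$$
\langle|\mathbf p|\rangle=\frac\pi2\big\langle f(\cos\eta,y(\eta))\big\rangle_\eta,\qquad f(x,y)=\langle|x+\sqrt y\cos s|\rangle_s.\tag{B1}
$$

Direct differentiation gives

$$
\partial_yf=\frac{\sqrt{(y-x^2)_+}}{\pi y}.\tag{B2}
$$

Therefore

$$
\langle|\mathbf p|\rangle=1+\frac12\int_0^\infty\frac{dy'}{y'}\Big\langle\mathbf 1_{y(\eta)>y'}\sqrt{(y'-\cos^2\eta)_+}\Big\rangle_\eta.
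$$

Modulo $\pi$, the set $y(\eta)>y'$ is an arc centered on the major axis of $MM^T$. The square root is symmetric about $\eta=\pi/2$ and decreases away from it. For fixed eigenvalues, the best orientation therefore has the major axis perpendicular to $\mathbf e$. It follows that

$$
h(r)=\max_{0\le B^2\le r^2/2}F_r(B),\qquad F_r(B)=\Big\langle\sqrt{(1+B\cos s)^2+(r^2-B^2)\sin^2s}\Big\rangle.\tag{B3}
$$

The profile (8) corresponds to $B=0$.

Put $\mathcal N=1+r^2/2$, $\alpha=2B/\mathcal N$, $\beta=(r^2/2-B^2)/\mathcal N$ and $m=1-\beta\cos2s$. Then $F_r(B)=\sqrt{\mathcal N}\langle\sqrt{m+\alpha\cos s}\rangle$. Pair $s$ with $\pi-s$, and use

$$
\tfrac12\big(\sqrt{1+x}+\sqrt{1-x}\big)\le1-\frac{x^2}8-\frac{5x^4}{128}.
$$

This gives

$$
\frac{F_r(B)}{\sqrt{\mathcal N}}\le1-\gamma(\beta)-\frac{\alpha^2}8P(\beta)-\frac{5\alpha^4}{128}Q(\beta),\tag{B4}
$$

where

$$
\begin{aligned}
\gamma&=1-\langle\sqrt m\rangle=\tfrac1{16}\beta^2+\tfrac{15}{1024}\beta^4+\cdots,\\
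P&=\tfrac12+\tfrac38\beta+\tfrac{15}{32}\beta^2+\tfrac{105}{256}\beta^3+\tfrac{945}{2048}\beta^4,\\
Q&=\tfrac38+\tfrac78\beta+\tfrac{441}{256}\beta^2+\tfrac{693}{256}\beta^3.
\end{aligned}
$$

The polynomials $P$ and $Q$ are truncations of $\langle m^{-3/2}\cos^2s\rangle$ and $\langle m^{-7/2}\cos^4s\rangle$. These two series, like that of $\gamma$, have nonnegative coefficients, so truncation preserves the inequality.

### 2. The range $r\le r_*$

Let $\beta_0=1-1/\mathcal N$. Then $\beta\le\beta_0\le\beta_*=0.78$ and $\alpha^2=4(1-\beta_0)(\beta_0-\beta)$. Also $F_r(0)=\sqrt{\mathcal N}\,[1-\gamma(\beta_0)]$. By Eq. (B4), $B=0$ is the maximizer if, for all $\beta<\beta_0$,

$$
\frac{\gamma(\beta_0)-\gamma(\beta)}{\beta_0-\beta}\le\frac{1-\beta_0}2P+\frac58(1-\beta_0)^2(\beta_0-\beta)Q.\tag{B5}
$$

The left side increases with $\beta_0$, because $\gamma$ is convex. On the right, replace $\frac58(1-\beta_0)^2$ by its minimum, $0.03025$. The resulting expression decreases with $\beta_0$, since $P/2\ge0.03025\,Q$ coefficient by coefficient. It therefore suffices to check $\beta_0=\beta_*$.

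At that value, expanding the right side $R$ and using $\beta^4\le0.78\beta^3$ gives

$$
R\ge0.0638+0.0505\beta+0.0657\beta^2+0.0325\beta^3.
$$

The left side is a power series $\Gamma(\beta)=\sum_j\Gamma_j\beta^j$ with nonnegative coefficients. Equation (9) gives $\gamma_*=\gamma(\beta_*)=0.045720$, so

$$
\Gamma_0=\frac{\gamma_*}{\beta_*}=0.058615,\quad\Gamma_1=\frac{\Gamma_0}{\beta_*}=0.075148,\quad\Gamma_2=\frac{\Gamma_1-1/16}{\beta_*}=0.016215.
$$

Its endpoint value is

$$
\Gamma(\beta_*)=\gamma'(\beta_*)=\frac{a_*/\sqrt{0.22}-1+\gamma_*}{2\beta_*}=0.146507.
$$

The terms with $j\ge3$ sum to at most $(\beta/\beta_*)^3$ times their sum at $\beta_*$. Thus

$$
\Gamma\le0.0587+0.0752\beta+0.0163\beta^2+0.0410\beta^3.
$$

Subtracting, and using $\beta^3\le0.78\beta^2$, we find

$$
R-\Gamma\ge0.0051-0.0247\beta+0.0427\beta^2.
$$

This quadratic has negative discriminant and is positive. Equation (B5) follows, so the profile (8) is a global maximizer.

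### 3. The range $r^2\ge14$

Now $\mathcal N\ge8$. For $B^2\le2$,

$$
\mathcal N^2(\alpha^2+\beta^2)=4B^2+(\mathcal N-1-B^2)^2\ge8+(\mathcal N-3)^2\ge4\mathcal N+1.
$$

Equation (B4) implies $F_r/\sqrt{\mathcal N}\le1-(\alpha^2+\beta^2)/16$, and hence $F_r^2<\mathcal N-\frac12$.

At $B=\mu\equiv r/\sqrt2$, Parseval's identity applied to $(1+e^{is}/\mu)^{1/2}$ gives $F_r\ge\mu+1/(4\mu)$. There $F_r^2>\mathcal N-\frac12$. Every maximizer therefore has $B^2>2$.

In that range, $y(\eta)=B^2\cos^2\eta+(r^2-B^2)\sin^2\eta$ exceeds 2 and is affine in $B^2$. By Eq. (B2), $f$ is strictly concave in $y$ for $y>2x^2$. The maximizing $B^2$ is thus unique and depends continuously on $r$. Its profile $\mathbf p/|\mathbf p|$ is smooth, because $\mathbf p$ does not vanish when $B>1$.

It remains to find which ratios $a/c$ occur. Differentiating Eq. (B1) with respect to the length of $\mathbf e$ gives

$$
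a\ge\langle w_x\rangle=\Big\langle\cos\eta\,\arcsin\frac{\cos\eta}{\sqrt y}\Big\rangle\ge\Big\langle\frac{\cos^2\eta}{\sqrt y}\Big\rangle\ge\frac1{\sqrt2\,r}.
$$

The last step is Jensen's inequality with weight $2\cos^2\eta$, using $\langle2y\cos^2\eta\rangle\le r^2/2$. Since $c\le1/\sqrt2$, we have $a/c>1/4$ at $r^2=14$.

As $r\to\infty$, Eq. (7) forces $c\to1/\sqrt2$, and then $a\to0$ by Parseval's identity. By continuity, every ratio in $(0,1/4]$ occurs.

## Appendix C: Intermediate gate parameters

We show that every ratio $1/4\le a/c\le a_*/c_*$ is realized by a smooth unit-length profile with

$$
a+r_*c>1.992.\tag{C1}
$$

Equations (10), (11) and (16) then give $gT_0\le\tau h(r_*)/1.992<1.022\,\tau$. They also give $gT_0<\theta+\ell/\sqrt2$.

First continue the family (8) from $r_*$ to $r^2=24$. The function $F_r(0)=a+rc$ is convex in $r$ with derivative $c$. Thus $c'>0$ and $a'=-rc'$, so $a+r_*c$ decreases on this interval. At $r^2=24$, Eq. (9) gives $a=0.38402$ and $c=0.60417$, so $a+r_*c>1.9928$. This covers all ratios down to $0.636$.

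For smaller ratios use $w_x+iw_y=(k+e^{is})/|k+e^{is}|$. In terms of elliptic integrals of modulus $k$,

$$
a=\frac2\pi\frac{E-k'^2K}{k},\qquad b\equiv\langle w_x\cos s+w_y\sin s\rangle=\frac2\pi E\le\sqrt2\,c.
$$

Here $da/dk>0$ and $db/dk=-k\,da/dk$. The quantity $a+r_*b/\sqrt2$ therefore rises and then falls, and its minimum on an interval lies at an endpoint.

| $k^2$ | $a$ | $b$ | $a+r_*b/\sqrt2$ |
|---|---|---|---|
| 0.10 | 0.16017 | 0.97451 | 1.9951 |
| 0.55 | 0.40389 | 0.84354 | 1.9922 |

Equation (C1) thus holds for $0.10\le k^2\le0.55$. At the first endpoint, $a/c\le\sqrt2a/b<0.233$. At the second, $c\le[h(r_*)-a]/r_*$ gives $a/c>0.659$. The two families together cover the required range.

## Appendix D: Removing the residual error

We use the full Hamiltonian (3). Let $V_0=e^{-igT_0\mathbf A\cdot\boldsymbol\sigma}$ be the ideal one-excitation propagator of the main pulse (15).

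*Retuning.* We first embed the main pulse in a continuous family whose averaged conditional phase is $\varphi+\xi$.

- If $\varphi\ne0$, keep the profile. Determine the duration and $\nu$ from the last two relations of Eq. (15), with $\varphi+\xi$ in place of $\varphi$.
- If $\varphi=0$, keep the duration $\theta/g$. Use the profile (8) with $c=\ell(\xi)/2\theta$, where $\xi$ is read modulo $2\pi$, and the corresponding $\nu$. This is possible because $c=r/2+O(r^3)$. It gives $a=1-O(r^2)=1-O(|\xi|)$. The family is continuous at $\xi=0$, where the modulation vanishes.

In both cases the averaged swap angle and $gT_0$ change by $O(|\xi|)$.

*Closing segment.* Consider the unit-length profiles

$$
w_x+iw_y=\exp i\Big[2s+2\operatorname{Re}\sum_{j=1}^3z_je^{-ijs}\Big].
$$

Their Fourier coefficients of orders $1,0,-1$ are $iz_1,iz_2,iz_3$, up to $O(|z|^2)$. These three numbers are equivalent, by an invertible real-linear map, to the pair of vectors in Eq. (5). By the inverse function theorem, there is a $\rho\in(0,1)$ such that every pair with $|\mathbf A'|,|\mathbf C'|\le\rho$ is realized, with continuous dependence on the pair.

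Append this profile, as $\mathbf w(\delta t)$, for $n_c$ periods, and put $\lambda=n_cgt_\delta$. For $\kappa\le\lambda\ll1$, the Dyson series gives its propagators as

$$
1-i\lambda\mathbf A'\cdot\boldsymbol\sigma+O(\lambda^2),\qquad1-2i\lambda\big(|\mathbf C'\rangle\langle11|+\mathrm{H.c.}\big)+O(\lambda^2).
$$

Ramps of duration $t_\delta$, depending continuously on the parameters, may be inserted before, between and after the two segments. Each changes the propagators by $O(\kappa)$. The complete pulse can therefore be taken continuous.

*Fixed point.* For the complete pulse define three residuals:

- $R_1\in\mathbb R^2$ consists of the coefficients of $-i\sigma_x$ and $-i\sigma_y$ in $VV_0^\dagger$.
- $R_2\in\mathbb C^2$ is the noncomputational part of $\frac i2e^{-i\varphi}W|11\rangle$.
- $R_3=\arg\big(e^{-i\varphi}\langle11|W|11\rangle\big)$.

Equation (A1) and the expansions above give

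$$
R_1=\lambda\mathbf A'+e_1,\qquad R_2=\lambda\mathbf C'+e_2,\qquad R_3=\xi+e_3.
$$

The errors are continuous in $(\mathbf A',\mathbf C',\xi)$ and satisfy

$$
|e_1|,|e_2|\le\Lambda(\kappa+|\xi|+\lambda^2),\qquad|e_3|\le\Lambda(\kappa+\lambda^2),
$$

with a constant $\Lambda\ge1$ independent of $\kappa$ and $\lambda$.

Set $\Lambda'=2\Lambda(1+\Lambda)/\rho$. Since $gt_\delta\le\kappa$, we can choose $n_c$ with $\Lambda'\kappa\le\lambda\le(\Lambda'+1)\kappa$. For sufficiently small $\kappa$ we also have $\lambda^2\le\kappa$. The map

$$
(\mathbf A',\mathbf C',\xi)\mapsto(-e_1/\lambda,\,-e_2/\lambda,\,-e_3)
$$

then sends the compact convex set $|\mathbf A'|,|\mathbf C'|\le\rho$, $|\xi|\le2\Lambda\kappa$ into itself. By Brouwer's theorem it has a fixed point, at which all three residuals vanish.

At that point $VV_0^\dagger$ is diagonal and $W|11\rangle=e^{i\varphi}|11\rangle$. Equation (4) holds exactly, and the total duration is $T_0+O(\kappa/g)$.
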